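\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Rigidity of six-neighbour packings of convex discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a packing of positive homothets of a convex disc in which every member touches at least six others. We show that, unless the disc is a parallelogram, the members are either all congruent or include arbitrarily small ones. For circles this is the six circle conjecture of L.~Fejes T\'oth, proved by B\'ar\'any, F\"uredi and Pach. We also find the sharp exponent, $1/6$, at which the circles of a non-regular packing must shrink.
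\end{abstract}

\section{Introduction}

Let $K\subset\mathbb R^2$ be a \emph{convex disc}, that is, a compact convex set with interior points. A \emph{packing of homothets} of $K$ is a nonempty family of sets $K_i=x_i+r_iK$, $r_i>0$, with disjoint interiors. We call $r_i$ the \emph{size} of $K_i$. Two members are \emph{neighbours} if they intersect.

\begin{definition}
A \emph{six-neighbour packing} is a packing in which every member has at least six neighbours.
\end{definition}

If $K$ is not a parallelogram, at most six non-overlapping translates of $K$ can touch $K$ \cite{Gr}. So a member of least size in a six-neighbour packing is tightly constrained. An infinite packing, however, need not have a member of least size. For circles, L.~Fejes T\'oth conjectured that the ratio $\inf r_i/\sup r_i$ is nevertheless always $0$ or $1$. B\'ar\'any, F\"uredi and Pach proved this in the following form.

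\begin{theorem}[\cite{BFP}]\label{bfp}
A six-neighbour packing of circles is the regular hexagonal packing, or else it contains arbitrarily small circles.
\end{theorem}

Other rigidity theorems for infinite packings include those of Rodin and Sullivan \cite{RS}, Schramm \cite{Sch} and He \cite{He}, and the proof of Doyle's conjecture by Hua and Zhou \cite{HZ}. In these the contact graph is prescribed, whereas in Theorem \ref{bfp} it is not. The proof of Theorem \ref{bfp} rests on an inequality for the radii of touching circles, and the theorem raises two natural questions.

\begin{problem}\label{prob}
For which convex discs does Theorem \ref{bfp} hold? For circles, how fast must the radii decrease?
\end{problem}

This formulation is ours; to our knowledge neither question has been answered before. The main result settles the first one, with no assumption of symmetry, smoothness or strict convexity.

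\begin{theorem}\label{main}
Let $K$ be a convex disc that is not a parallelogram. If a six-neighbour packing of homothets of $K$ satisfies $\inf r_i>0$, then all its members have the same size.
\end{theorem}

Parallelograms must be excluded. In the tiling by unit squares, replace four squares by one square of side $2$. Every square still has at least seven neighbours.

We turn to the second question. A circle packing that is not locally finite has arbitrarily small circles in a bounded region. For a locally finite six-neighbour packing of circles with centres $x_i$, define the \emph{decay exponent}
\[
\alpha=\limsup_{|x_i|\to\infty}\frac{\log(1/r_i)}{\log|x_i|}.
\]
Joining the centres of neighbours gives a plane graph. If $|f|$ denotes the number of sides of a face $f$, the \emph{excess} of the packing is
\[
\kappa=\sum_i(\deg i-6)+2\sum_f(|f|-3)\in\{0,1,2,\dots,\infty\}.
\]

\begin{theorem}\label{decay}
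If a locally finite six-neighbour packing of circles has $\alpha<\infty$, then $\alpha=\kappa/6$. In particular, $\alpha\ge1/6$ unless the packing is the regular hexagonal one. Each of the values $\alpha=k/6$, $k=0,1,2,\dots$, occurs.
\end{theorem}

We use three ideas from earlier work. The first is Brass's angular measure on a normed plane, for which equilateral triangles are equiangular \cite{Br}. We need a version with a Lipschitz bound, and construct one. The second is to turn sign conditions on angles into a weighted mean value property and use it near an extremal value, as in \cite{WGS,DGM}. The third is to deduce rigidity from the recurrence of an electrical network, as in \cite{He}.

Section \ref{s2} contains the proof of Theorem \ref{main}. It is outlined in Section \ref{s21}, and the statements left unproved there are proved in Sections \ref{s22}--\ref{s24}. Theorem \ref{decay} is proved in Section \ref{s3}.

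\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{Outline of the proof}\label{s21}

We may assume $0\in K$ and $\inf r_i=1$. Let $\|\cdot\|$ be the norm with unit ball $D=K-K$. This ball is not a parallelogram, and its support function $h_D(n)$ is the width of $K$ in direction $n$. The translates $x+K$ and $y+K$ intersect exactly when $\|x-y\|\le1$, and their interiors are disjoint exactly when $\|x-y\|\ge1$. Since $x_i+K\subset K_i$,
\begin{equation}\label{sep}
\|x_i-x_j\|\ge1\qquad(i\ne j).
\end{equation}

If $i,j$ are neighbours, then $K_i\cap K_j$ is a point or a segment. Let $z_{ij}$ be its midpoint, and define the \emph{direction} of the contact by
\[
u_{ij}=\frac{z_{ij}-x_i}{r_i}-\frac{z_{ij}-x_j}{r_j}=-u_{ji}.
\]
The line through $z_{ij}$ with normal $n$ separates $K_i$ from $K_j$, with $n$ pointing towards $K_j$, if and only if $n\cdot u_{ij}=h_D(n)$. In particular $u_{ij}\in\partial D$. The homothety with centre $z_{ij}$ and ratio $r_i/r_j$ maps $K_j$ onto
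\[
K_j^i:=K_i+r_iu_{ij}.
\]
If $r_j\ge r_i$, then $K_j^i\subset K_j$.

\begin{lemma}\label{dist}
Let $j,k$ be distinct neighbours of $i$. Then
\[
\|u_{ij}-u_{ik}\|\ge1-(1-r_j/r_i)_+-(1-r_k/r_i)_+ .
\]
If $j$ and $k$ are also neighbours of each other, then
\[
\|u_{ij}-u_{ik}\|\le1+(r_j/r_i-1)_++(r_k/r_i-1)_+ .
\]
\end{lemma}

\begin{proof}
Let $h_D(n)=1$, and regard $n$ as a linear function. For some $a,b\in[0,1]$,
\[
\max_{K_j^i}n-\max_{K_j}n=(r_i-r_j)a,\qquad
\min_{K_k}n-\min_{K_k^i}n=(r_i-r_k)b .
\]
Therefore
\[
\min_{K_k}n-\max_{K_j}n=r_i\big(n\cdot(u_{ik}-u_{ij})-1\big)+(r_i-r_j)a+(r_i-r_k)b .
\]
The left side is nonnegative for some $n$. If $K_j$ meets $K_k$, it is nonpositive for every $n$.
\end{proof}

Angles between directions will be measured as follows.

\begin{lemma}\label{meas}
There are a centrally symmetric non-atomic measure $m$ on $\partial D$, of total mass $2\pi$, and a constant $C_0$ with the following properties. Let $\angle(u,v)$ be the smaller of the measures of the two arcs between $u,v\in\partial D$.

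\textup{(1)} For all $u,v\in\partial D$,
\[
-C_0(1-\|u-v\|)_+\le\angle(u,v)-\frac\pi3\le C_0(\|u-v\|-1)_+ .
\]

\textup{(2)} There is $\eta>0$ such that $\|b_1-b_2+b_3\|\le1-\eta$ whenever the counterclockwise arcs from $b_1$ to $b_2$ and from $b_2$ to $b_3$ have measures within $\eta$ of $\pi/3$.
\end{lemma}

Fix $\ep\in(0,1/2)$ with $4\ep<\eta$ and $20C_0\ep<\min(\eta,1)$. Put $T=1+\ep$, and call $i$ \emph{light} if $r_i<T$. Light members exist.

By Lemmas \ref{dist} and \ref{meas}, any two directions at a light member $i$ make an angle of at least $\pi/3-2C_0\ep>2\pi/7$. So $i$ has exactly six neighbours, which we order counterclockwise by their directions. If $k$ follows $j$ in this order, we call $(i;j,k)$ a \emph{corner}. The angles of the six corners at $i$ add up to $2\pi$. Hence each of them lies between $\pi/3-2C_0\ep$ and $\pi/3+10C_0\ep$.

\begin{lemma}\label{close}
Let $(i;j,k)$ be a corner. If $j$ is light, then $(j;k,i)$ is a corner. If $k$ is light, then $(k;i,j)$ is a corner. In both cases $j$ and $k$ are neighbours.
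\end{lemma}

\begin{proof}
The two cases are mirror images, so let $j$ be light. Let $(j;l,i)$ be its corner ending at $i$, and suppose $l\ne k$. Shrink $K_k$ about $z_{ik}$, and $K_l$ about $z_{jl}$, to size $1$. This gives two translates of $K$ with disjoint interiors. Their translation vectors are within $\ep$ of $x_i+u_{ik}$ and $x_j+u_{jl}$, and $x_j$ is within $2\ep$ of $x_i+u_{ij}$. Thus
\[
\|u_{ij}-u_{ik}+u_{jl}\|\ge1-4\ep .
\]
The arcs from $u_{ij}$ to $u_{ik}$ and from $u_{jl}$ to $-u_{ij}$ have measures within $10C_0\ep$ of $\pi/3$. So the arc from $u_{ik}$ to $u_{jl}$ has measure within $20C_0\ep$ of $\pi/3$. This contradicts Lemma \ref{meas}(2).
\end{proof}

The next proposition is a maximum principle that does not require the least size to be attained.

\begin{proposition}\label{angles}
Every corner has angle exactly $\pi/3$.
\end{proposition}

For circles, equality of the sizes would follow quickly. In general, segments and vertices of $\partial K$ can hide a difference of sizes from the angles, and a separate argument is needed.

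\begin{proposition}\label{nolarge}
No light member has a neighbour of strictly larger size.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{nolarge}, the neighbours of a light member are light. Applying the proposition to them too, we see that they have the same size. So the connected component of a light member consists of members of one size $r<T$, and in it $x_j-x_i=ru_{ij}$.

Consider the triangles $x_ix_jx_k$ given by the corners of this component. By Lemma \ref{close}, all their sides have norm $r$. They surround each vertex and cover both sides of each edge, so their union is open. By \eqref{sep} they are locally finite, so their union is closed. Hence they cover the plane.

Every point of a triangle has a barycentric coordinate of at least $1/3$, and so lies within $2r/3<1$ of a vertex. By \eqref{sep}, no member lies outside the component.
\end{proof}

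\subsection{Proof of Lemma \ref{meas}}\label{s22}

All lengths here are measured in $\|\cdot\|$. A \emph{regular hexagon} consists of six points $\pm p,\pm q,\pm(q-p)$ of $\partial D$. Its sides have length $1$. By continuity, every point of $\partial D$ is a vertex of a regular hexagon. Call the hexagon \emph{flat} if one of its sides lies in $\partial D$, and let $Z$ be the set of vertices of flat hexagons.

Let $S$ be a side of $D$, meaning a maximal segment in $\partial D$, of length at least $1$. Let $e$ be a unit vector parallel to $S$. The regular hexagons with a side in $S$ are
\begin{equation}\label{family}
\pm e,\quad\pm v,\quad\pm(v-e),\qquad v\in S\cap(S+e).
\end{equation}
There are finitely many such $S$. So $Z$ is a finite union of points and closed segments, and the segments come from sides of length greater than $1$.

There are at most two opposite pairs of sides of length greater than $1$. Indeed, let $g_1,g_2,g_3$ be the vectors of three pairwise non-parallel sides. The sides of a centrally symmetric convex disc are Minkowski summands of it, so $D\supset\sum_k[-g_k/2,g_k/2]$. After renumbering, $g_3=ag_1+bg_2$ with $|a|,|b|\le1$. Then $g_3=\frac12(ag_1+bg_2+g_3)\in D$, that is, $\|g_3\|\le1$. As $D$ is not a parallelogram, it follows that $Z\ne\partial D$.

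\begin{proof}[Proof of Lemma \ref{meas}(1)]
Parametrize $\partial D$ counterclockwise by arclength as $\gamma(t)$, with period $L$. For $s\le t\le s+L/2$ put $d(s,t)=\|\gamma(t)-\gamma(s)\|$. The monotonicity lemma for normed planes \cite{MSW} states that $d$ is nonincreasing in $s$ and nondecreasing in $t$.

Let $H$ be a non-flat regular hexagon with consecutive vertices $h_k=\gamma(t_k)$. No two of them have a common supporting line of $D$. So the counterclockwise angle from a normal at $h_k$ or $h_{k+1}$ to a normal at $h_{k+2}$ lies strictly between $0$ and $\pi$. Equivalently, every normal at $h_{k+2}=h_{k+1}-h_k$ has positive product with every positively oriented tangent at $h_k$ or $h_{k+1}$. By compactness and the chain rule, near $(t_k,t_{k+1})$ the function $d$ decreases in $s$ and increases in $t$ at a rate bounded away from zero.

Near these points the equation $d=1$ therefore defines increasing bi-Lipschitz functions. We obtain regular hexagons $\gamma(t_k(\sigma))$, $|\sigma|\le\sigma_0$, where each $t_k(\sigma)$ is increasing and bi-Lipschitz with $t_k(0)=t_k$. Take $\sigma_0$ so small that the ranges $I_k$ of these functions are disjoint. Put mass $\pi/3$ at each vertex, average over $\sigma$, and call the resulting measure $m_H$. It is symmetric, has bounded density, and charges every neighbourhood of $h_1$.

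We check (1) for $m_H$, with a constant $C_H$. Write $A(s,t)=m_H(\gamma[s,t])$. Suppose first that $s=t_k(\sigma)$, and put $t^*=t_{k+1}(\sigma)$. Then $A(s,t^*)=\pi/3$, and $d(s,t)-1$ has the sign of $t-t^*$ and absolute value at least $c|t-t^*|$. The bounded density gives (1). The case $t\in I_k$ is symmetric.

In the remaining case, $A(s,t)$ is $\pi/3$ times the number of intervals $I_k$ contained in $[s,t]$. If this number is one, there is nothing to prove. If it is zero, then $d(s,t)\le d(t_k(\sigma_0),t_{k+1}(-\sigma_0))<1$ for some $k$. If it is at least two, then $d(s,t)\ge d(t_k(-\sigma_0),t_{k+1}(\sigma_0))>1$ for some $k$. So (1) holds once $C_H$ is large enough.

Finally, choose hexagons $H_1,H_2,\dots$ whose first vertices form a dense subset of $\partial D\setminus Z$. They are not flat. Put $m=\sum_j\lambda_jm_{H_j}$, where $\lambda_j>0$, $\sum\lambda_j=1$ and $C_0=\sum\lambda_jC_{H_j}<\infty$.
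\end{proof}

By construction, an arc of measure zero is a point or is contained in $Z$. Conversely, by (1), all points $v$ in \eqref{family} satisfy $\angle(e,v)=\pi/3$ and $\angle(v-e,-e)=\pi/3$. So the segments making up $Z$ have measure zero. By (1) again their lengths are less than $1$, and hence every side of $D$ has length less than $2$.

A \emph{block} is a maximal closed arc of measure zero, possibly a single point. A \emph{frame} is a sequence of six blocks $B_1,\dots,B_6$, in counterclockwise order, at consecutive angles $\pi/3$. Note that $B_{k+3}=-B_k$.

\begin{lemma}\label{frames}
After a cyclic renumbering, every frame is of one of three types.
\begin{enumerate}
\item[\textup{(I)}] The blocks are the vertices of a regular hexagon.
\item[\textup{(II)}] $B_1=\{e\}$, $B_2=S\cap(S+e)$ and $B_3=B_2-e$, where $S$ is a side parallel to $e$, of length $\lambda\in(1,2)$.
\item[\textup{(III)}] In a suitable basis $e,e'$, the disc $D$ has sides $S=[-1,\lambda-1]\times\{1\}$ and $S'=\{1\}\times[-1,\lambda'-1]$ with $\lambda,\lambda'\in(1,2)$, and
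\[
B_1=\{1\}\times[0,\lambda'-1],\quad B_2=[0,\lambda-1]\times\{1\},\quad B_3=(B_2-e)\cup(e'-B_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A regular hexagon with a vertex in one of the blocks has a vertex in each. If all the blocks are points, this gives (I).

A block that is not a point is a union of segments from the families \eqref{family}. Each family that occurs puts $\pm e$ into two opposite blocks and one segment into each of the other four. If one family occurs, we get (II).

Otherwise exactly two occur, coming from $(S,e)$ and $(S',e')$. The points $e$ and $\pm e'$ are not in the same block, since that block would contain two points and no segment. Choosing names and signs, we may assume $e\in B_1$ and $e'\in B_2$. Then
\[
B_2=S\cap(S+e),\qquad B_1=S'\cap(S'+e'),\qquad B_3=(B_2-e)\cup(e'-B_1).
\]
So $S$ contains $e'$ and $e'-e$, while $S'$ contains $e$ and $e-e'$. In the basis $e,e'$ it follows that $D\subset[-1,1]^2$, and we get (III).
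\end{proof}

\begin{proof}[Proof of Lemma \ref{meas}(2)]
By compactness it suffices to show $\|b_1-b_2+b_3\|<1$ when both arcs have measure exactly $\pi/3$. Up to sign, this vector then lies in $B_1-B_2+B_3$ for a frame numbered as in Lemma \ref{frames}.

In type (I) the vector is zero. In type (II) its norm is at most $\lambda-1<1$. In type (III) its coordinates are at most $\lambda-1$ and $\lambda'-1$ in absolute value. Here $D$ contains the centred rectangles with half-sides $(\lambda-1,1)$ and $(1,\lambda'-1)$. So it contains their average, which has half-sides $(\lambda/2,\lambda'/2)$. Our vector is interior to this last rectangle.
\end{proof}

\subsection{Proof of Proposition \ref{angles}}\label{s23}

Define the \emph{deviation} of a corner to be its angle minus $\pi/3$. The deviations at each light member add up to zero.

If neither $j$ nor $k$ is light, call the corner $(i;j,k)$ \emph{isolated}. Its deviation is nonnegative, by Lemmas \ref{dist} and \ref{meas}. By Lemma \ref{close}, the other corners fall into \emph{triangles}. These are cyclically ordered triples of mutual neighbours, at least two of them light, with one corner at each light member.

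In a triangle $(i,j,k)$ put $\delta_i=\angle(u_{ij},u_{ik})-\pi/3$, and define $\delta_j,\delta_k$ likewise, whether or not the member is light. Say $i$ and $j$ are light. Then $u_{ij},u_{ik},u_{jk},-u_{ij}$ lie in this order on a half of $\partial D$. Since $m$ is symmetric,
\[
\delta_i+\delta_j+\delta_k=0 .
\]
Number the three members so that $r_1\le r_2\le r_3$. As all sizes are at least $1$, Lemmas \ref{dist} and \ref{meas} give
\[
0\le\delta_1\le2C_0(r_3-r_1),\qquad -C_0(r_2-r_1)\le\delta_2\le C_0(r_3-r_2),\qquad\delta_3\le0 .
\]
Set $F_{12}=(-\delta_2)_+$, $F_{23}=(\delta_2)_+$ and $F_{13}=\min(\delta_1,-\delta_3)$. Then $0\le F_{pq}\le2C_0(r_q-r_p)$ and
\[
\delta_1=F_{12}+F_{13},\qquad\delta_2=F_{23}-F_{12},\qquad\delta_3=-F_{13}-F_{23}.
\]
So there are symmetric weights $c'_{pq}\in[0,2C_0]$ on the edges of the triangle with
\begin{equation}\label{cond}
\delta_p=\sum_{q\ne p}c'_{pq}(r_q-r_p).
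\end{equation}

An edge lies in at most two triangles. Adding their weights, we obtain $c_{ij}=c_{ji}\in[0,4C_0]$ such that $\sum_jc_{ij}(r_j-r_i)\le0$ at every light $i$. Put $g_i=(T-r_i)_+$. Then
\[
\sum_jc_{ij}(g_i-g_j)\le0\qquad\text{for every light }i .
\]
Multiply by $\varphi_i^2g_i$, where $\varphi$ has finite support, and sum over $i$. The identity
\[
(g_i-g_j)(\varphi_i^2g_i-\varphi_j^2g_j)=(\varphi_ig_i-\varphi_jg_j)^2-g_ig_j(\varphi_i-\varphi_j)^2
\]
gives
\[
\sum_{ij}c_{ij}(\varphi_ig_i-\varphi_jg_j)^2\le\sum_{ij}c_{ij}\,g_ig_j(\varphi_i-\varphi_j)^2 .
\]

Take $\varphi_i=1$ for $\|x_i\|\le R$ and $\varphi_i=0$ for $\|x_i\|\ge R^2$, and let $\varphi_i$ be linear in $\log\|x_i\|$ in between. Only edges joining two light members contribute to the right side, and these have length at most $2$. By \eqref{sep} the right side is $O(1/\log R)$. Letting $R\to\infty$, we get $c_{ij}(g_i-g_j)=0$ on every edge.

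Every edge of a triangle has a light end, so on such an edge $g_i=g_j$ implies $r_i=r_j$. By \eqref{cond}, all deviations in triangles vanish. The remaining deviations at a light member are nonnegative and add up to zero, so they vanish as well. \qed

\subsection{Proof of Proposition \ref{nolarge}}\label{s24}

By Proposition \ref{angles}, the six directions at a light member lie in the six blocks of a frame. Light neighbours have the same frame. We speak of the \emph{$B_k$-neighbour} of a light member $i$, and we call a neighbour $j$ of $i$ \emph{large} if $r_j>r_i$. A neighbour that is not large is light.

We need two elementary facts.

\smallskip
(F1) \emph{No point belongs to four members.} Otherwise, shrinking them about that point gives four mutually touching translates. This yields three points of $\partial D$ at mutual distance $1$, hence at mutual angle $\pi/3$, which is impossible.

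(F2) \emph{If $z_{ij}$ lies in a third member, then $K_i\cap K_j$ is a point.} Indeed, the midpoint of a common segment is interior to $K_i\cup K_j$.

\begin{lemma}\label{twolarge}
If $j,k$ are large neighbours of $i$ and $\|u_{ij}-u_{ik}\|=1$, then $z_{ij}\in K_k^i$ or $z_{ik}\in K_j^i$.
\end{lemma}

\begin{proof}
The sets $K_j^i\subset K_j$ and $K_k^i\subset K_k$ have a common point $z$. A line $\ell$ separating $K_j$ from $K_k$ passes through $z$. Unless $z=z_{ij}$, the segment $[z_{ij},z]$ continues beyond $z$ inside $K_j$, because $j$ is large. Hence $z_{ij}\in\ell$, and likewise $z_{ik}\in\ell$.

If $z$ were strictly between $z_{ij}$ and $z_{ik}$, then $K_i,K_j,K_k$ would share a segment, and two of them would overlap. So $z_{ij}\in[z_{ik},z]\subset K_k^i$ or $z_{ik}\in[z_{ij},z]\subset K_j^i$.
\end{proof}

For frames of types (II) and (III), we draw $e$ pointing to the right and $S$ at the top of $D$. Then $u_{ij}\in S$ means that the top supporting line of $K_i$ is the bottom supporting line of $K_j$.

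\begin{lemma}\label{row}
Let $a_0,a_1,\dots$ be light members with a frame of type \textup{(II)} or \textup{(III)}, where $a_{k+1}$ is the $B_1$-neighbour of $a_k$. Suppose that they have a common top line $\ell$ and sizes at most $\rho_0$, and in type \textup{(II)} that their sizes are equal. Then the sizes of their $B_2$-neighbours $N_k$ have infimum at most $\rho_0$.
\end{lemma}

\begin{proof}
The contact points $z_k\in\ell$ of $a_k$ and $N_k$ move weakly to the right, and $\|z_k-z_0\|\le(k+1)\rho_0$. By Lemma \ref{close}, $N_k$ is the $B_3$-neighbour of $a_{k+1}$, so $N_k\ne N_{k+1}$. By (F1), the points $z_k$ move strictly to the right. If $N_k=N_l$ with $l\ge k+2$, this member would contain $z_{k+1}$ in the relative interior of its bottom side, and would overlap $N_{k+1}$. So the $N_k$ are distinct.

Suppose their sizes are all at least $\rho>\rho_0$. Shrink each $N_k$ about $z_k$ to size $\rho$. The resulting discs are horizontal translates of one another, with mutual offsets at least $\rho$. Thus $k\rho\le k\rho_0+O(1)$, which fails for large $k$.
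\end{proof}

We now prove the proposition for each type of frame. Let $i$ be light.

\medskip\noindent\emph{Type} (I). Suppose $j$ is large, and let $k$ be either of the two neighbours of $i$ next to $j$. We claim that $K_i\cap K_j\cap K_k\ne\emptyset$. If $k$ is large, this follows from Lemma \ref{twolarge}. If not, then $k$ is light, $j$ and $k$ are neighbours, and $u_{ij}+u_{jk}+u_{ki}=0$, because the frame is a regular hexagon. Inserting the definition of the directions gives
\begin{equation}\label{line}
\Big(\frac1{r_i}-\frac1{r_j}\Big)(z_{ij}-z_{jk})+\Big(\frac1{r_k}-\frac1{r_i}\Big)(z_{ik}-z_{jk})=0 .
\end{equation}
The first coefficient is positive and the second is nonnegative. So $z_{jk}\in[z_{ij},z_{ik}]\subset K_i$, which proves the claim.

The claim holds for both choices $k,k'$, so $K_i\cap K_j$ is a segment by (F1). This is true of every large neighbour. By Lemma \ref{twolarge} and (F2), neither $k$ nor $k'$ is large.

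Let $\ell$ be the line containing $K_i\cap K_j$, with normal $n$ pointing away from $K_i$. We have $z_{jk}\in\ell$, and $z_{jk}\ne z_{ij}$ by (F2). By \eqref{line}, $[z_{jk},z_{ik}]$ is a nondegenerate segment of $\ell$, and it lies in $K_i\cap K_k$. So $n\cdot u_{ik}=h_D(n)$, and the same holds for $k'$. Since $u_{ik}+u_{ik'}=u_{ij}$, we get $2h_D(n)=h_D(n)$, a contradiction.

\medskip\noindent\emph{Type} (II). Suppose first that the $B_1$-neighbour $j$ is large. The disc $K_j^i=K_i+r_ie$ has the same top line $\ell$ as $K_i$. Let $k$ be the $B_2$-neighbour of $i$.

If $k$ is light, then $u_{jk}\in B_3\subset S$ by Lemma \ref{close}. So $\ell$ is also the top line of $K_j$, which forces $z_{ij}\in\ell$. If $k$ is large, Lemma \ref{twolarge} gives $z_{ij}\in K_k^i$ or $z_{ik}\in K_j^i$. In all cases $K_i\cap K_j^i$ meets $\ell$. The same argument with the $B_6$-neighbour shows that it meets the bottom line. So $K$ has two parallel sides joining its top and bottom lines, and is a parallelogram. This is excluded.

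By symmetry, the $B_4$-neighbour is not large either. Applying this to the neighbours themselves, we find that all the discs $a_k=K_i+kr_ie$, $k\in\mathbb Z$, belong to the packing. Let $N_k$ be their $B_2$-neighbours. If one $N_k$ is light, then $N_{k\pm1}$ are its $B_1$- and $B_4$-neighbours by Lemma \ref{close}, and so all the $N_k$ have the same size. If none is light, they all have size at least $T>r_i$. In either case, an $N_k$ of size greater than $r_i$ would contradict Lemma \ref{row}.

So the $B_2$- and $B_3$-neighbours of $i$, which are $N_0$ and $N_{-1}$, are not large. The last two neighbours are treated symmetrically.

\medskip\noindent\emph{Type} (III). Now $K$ is inscribed in a unit coordinate square. It contains the upper left and lower right vertices of this square, since $(-1,1)\in D$. It meets each side of the square in a segment of positive length, since $\lambda,\lambda'>1$. Let $[0,r]^2$ be the square of $K_i$. Let $E$ and $N$ be the $B_1$- and $B_2$-neighbours of $i$, so that
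\[
u_{iE}=(1,\tau),\qquad u_{iN}=(\sigma,1),\qquad0\le\sigma,\tau<1 .
\]

\emph{If $N$ is large, then $K_N$ extends to the right of $x=r$.} Indeed, $K_N^i$ extends to $x=(1+\sigma)r$, so the assertion can fail only if $\sigma=0$ and $z_{iN}=(r,r)$. In that case $K_i$ contains the whole top side of its square, and the bottom side of $K_N$ runs to the left from $(r,r)$. Then $(r,r)$ is not the midpoint of $K_i\cap K_N$, a contradiction. Symmetrically, if $E$ is large, then $K_E$ extends above $y=r$.

\emph{$E$ and $N$ are not both large.} Otherwise let $n\neq0$ satisfy $\max_{K_E}n\le\min_{K_N}n$. The same inequality holds for $K_E^i$ and $K_N^i$, so
\[
n\cdot(\sigma-1,1-\tau)\ge h_D(n)\ge\max(|n_1|,|n_2|).
\]
This forces $n_1\le0\le n_2$. But $K_E$ contains its upper left vertex $(r,y)$ with $y>r$, and $K_N$ contains its lower right vertex $(x,r)$ with $x>r$. The function $n$ is strictly larger at the first of these points, a contradiction.

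Suppose now that $N$ is large. Then $r_E\le r$, and $N$ is the $B_3$-neighbour of $E$ by Lemma \ref{close}. So $K_E$ and $K_N$ are separated by a horizontal or a vertical line. The line is not vertical, because $K_N$ extends to the right of $x=r$. Hence $E$ has the same top line as $i$.

Let $N'$ be the $B_2$-neighbour of $E$. We claim that $r_{N'}\ge\min(r_N,T)$. We may assume that $N'$ is light, and then $u_{NN'}\in B_1$ by Lemma \ref{close}. Let $t$ be the height of $z_{NN'}$ above the common bottom line of $N$ and $N'$. The second coordinate of $u_{NN'}$ is
\[
t\,(1/r_N-1/r_{N'})\ge0 .
\]
If $t$ were zero, $K$ would contain the whole left side of its square, and $K_N\cap K_{N'}$ would be a segment with $z_{NN'}$ as its lower end. So $t>0$, and the claim follows.

Thus $N'$ is large for $E$, and the argument can be repeated indefinitely. It produces a sequence as in Lemma \ref{row} with $\rho_0=r$, whose $B_2$-neighbours all have size at least $\min(r_N,T)>r$. This is a contradiction, so $N$ is not large.

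Exchanging the coordinates and reflecting in the origin both preserve type (III). So the $B_1$-, $B_4$- and $B_5$-neighbours are not large either. These four neighbours are therefore light, and applying the result to them shows that they have size exactly $r$. Finally, the $B_3$-neighbour of $i$ is the $B_2$-neighbour of its $B_4$-neighbour, so it has size $r$. The $B_6$-neighbour is treated symmetrically. \qed

\section{The decay exponent for circles}\label{s3}

We now prove Theorem \ref{decay}. A finite plane graph has a vertex of degree at most five, so all components of the contact graph are infinite. By Theorem \ref{bfp}, $\alpha\ge0$. Assume $\alpha<\infty$. We shall find large circles about the origin along which $r_i|x_i|^\alpha$ is almost constant, and count the excess inside them. The constants $c,C$ depend only on $\alpha$.

\subsection{Almost extremal scales}

We first select scales in the manner of P\'olya peaks. Put $t_i=\log|x_i|$ and $y_i=\log r_i+\alpha t_i$, so that $\liminf y_i/t_i=0$. There are sequences $\tau\to\infty$ and $\mu\to0$ such that $y_i\ge-\mu\tau$ whenever $\tau/2\le t_i\le2\tau$, while some circle has $t_i=\tau$ and $y_i\le\mu\tau$.

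Let $o$ minimize $y_i+\sqrt\mu\,|t_i-\tau|$ in this range. Then $|t_o-\tau|\le2\sqrt\mu\,\tau$ and $|y_o|\le\mu\tau$. Moreover $y_i\ge y_o-3\sqrt\mu$ whenever $|t_i-t_o|\le3$. Rescale the packing so that $|x_o|=1$, and put
\[
s=r_o,\qquad h(x)=\alpha\log|x|,\qquad v_i=\log(r_i/s)+h(x_i),\qquad A_p=\{e^{-p}<|x|<e^p\}.
\]
Along the sequence, $s\to0$, $v_o=0$, and $v\ge-o(1)$ on $A_3$.

Fix a small $\ep>0$ depending on $\alpha$, and then a much smaller $\beta>0$. The assertions below hold for all late enough terms of the sequence; in particular $s\le\beta$. Call $i$ \emph{low} if $x_i\in A_2$ and $v_i<\ep$.

Every neighbour $j$ of a low circle $i$ satisfies $\log(r_j/r_i)\ge-(v_i+\beta)$. Indeed, if $r_j<r_i$, then $x_j$ is within $O(s)$ of $x_i$, and $v_j\ge-o(1)$. The Euclidean angle at $x_i$ between two neighbours $j,k$ is at least $\Theta$, where
\begin{equation}\label{theta}
\sin^2\frac\Theta2=\frac{r_jr_k}{(r_i+r_j)(r_i+r_k)},
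\end{equation}
with equality if $j$ and $k$ touch. It follows that $i$ has exactly six neighbours, at consecutive angles $\pi/3+O(\ep)$, and that
\begin{equation}\label{harnack}
|v_j-v_i|\le C(v_i+2\beta).
\end{equation}

The same reasoning applies to these neighbours, with $C\ep$ in place of $\ep$. As in Lemma \ref{close}, consecutive neighbours of $i$ touch. The six resulting triangles are faces, since anything inside them would form a finite component. Call a face \emph{good} if it has a low vertex. Good faces are nearly equilateral triangles with sides comparable to $s$, and there are $O(s^{-2})$ of them.

Extend functions on the vertices linearly over each good face $f$, and write $|d\psi|$ for the oscillation of $\psi$ on $f$. Let $\delta_p$ be the angle of $f$ at its vertex $p$, minus $\pi/3$. With $u=\log r$, formula \eqref{theta} gives
\[
\delta_p=\frac1{2\sqrt3}\sum_{q\ne p}(u_q-u_p)+O(|du|^2).
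\]
By the cotangent formula,
\[
\int_f\nabla\psi\cdot\nabla u=\sum_{pq}\Big(\frac1{2\sqrt3}+O(|du|)\Big)(\psi_p-\psi_q)(u_p-u_q).
\]
The gradients of $h$ and of its linear interpolant differ by $O(s)$, and $|du|\le|dv|+Cs$. Hence
\begin{equation}\label{face}
\sum_{p\in f}\psi_p\delta_p=-\int_f\nabla\psi\cdot\nabla v+\int_f\nabla\psi\cdot\nabla h+O\big(|d\psi|(|dv|^2+s^2)\big).
\end{equation}

Suppose $\psi$ is supported on low vertices. It then extends by zero to a Lipschitz function with compact support away from the origin. Sum \eqref{face} over the good faces. The left sides cancel, since low vertices have degree six, and the terms with $h$ cancel, since $h$ is harmonic. As $|dv|\le C\ep$, we get
\begin{equation}\label{weak}
\Big|\int\nabla\psi\cdot\nabla v\Big|\le C\sum_f|d\psi|\,(\ep|dv|+s^2).
\end{equation}
Also, the cotangent weights are bounded below. So for a nonincreasing function $G$, applied at the vertices,
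\begin{equation}\label{mono}
-\int_f\nabla G(v)\cdot\nabla v\ge c\,|dG(v)|\,|dv| .
\end{equation}

\begin{lemma}\label{circle}
There is $\rho\in(e^{-1},e)$ such that the circle $|x|=\rho$ contains no vertex, every face meeting it is good, and $\sum|dv|\le C\beta$ over these faces.
\end{lemma}

\begin{proof}
We begin with a discrete form of Moser's logarithmic estimate. At low vertices put
\[
G=\frac1{v+2\beta}-\frac1{\ep+2\beta},\qquad w=\log\frac{\ep+2\beta}{v+2\beta},
\]
and set both equal to zero elsewhere. Let $\varphi$ be a fixed smooth cutoff, equal to $1$ on $A_{3/2}$ and compactly supported in $A_2$. On a good face $f$ meeting its support, put $E_f=|dG||dv|$ and $\varphi_f=\max_f\varphi$. Then $|dw|^2\le E_f$ by the Cauchy--Schwarz inequality. We also have
\[
|dG|\le\sqrt{E_f}/\beta,\qquad(\max_fG)\,|dv|\le C\sqrt{E_f}.
\]
For the second bound, note that $v+2\beta$ varies by a bounded factor on $f$, by \eqref{harnack}. This proves the bound if all vertices of $f$ are low. Otherwise $\max_fG=|dG|$ and $E_f\le C$, and the bound follows again.

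Take $\psi=\varphi^2G$ in \eqref{weak}. On $f$ it differs from $\varphi_f^2G$ by at most $Cs\varphi_f\max_fG$. By \eqref{mono} and the bounds above,
\[
(c-C\ep)\sum_f\varphi_f^2E_f\le C\sum_f\big(s\varphi_f\sqrt{E_f}+s^2\big).
\]
There are $O(s^{-2})$ terms. So for small $\ep$,
\begin{equation}\label{energy}
\sum_{f\cap A_1\ne\emptyset}|dw|^2\le C,
\end{equation}
with $C$ independent of $\beta$.

Next, let $U$ be the component of $o$ in the graph of low vertices with $v<\beta$. Suppose $U\subset A_1$. Take $\psi=(\beta-v)\mathbf 1_U$ in \eqref{weak}. By \eqref{mono} and $|d\psi|\le|dv|$, we get $\sum|d\psi|^2\le Cs^2\sum|d\psi|$, and hence $\sum|d\psi|^2\le Cs^2$. A ray from $x_o$ meets $O(1/s)$ good faces, so $\beta=\psi_o\le C\sqrt s$. This is false for small $s$.

Thus $U$ leaves $A_1$. For all $\rho$ in one of the intervals $(e^{-1},1)$ and $(1,e)$, the circle $|x|=\rho$ therefore contains a point where $w\ge\log(\ep/3\beta)$. Averaging \eqref{energy}, choose such a circle, avoiding the vertices, with $\sum|dw|^2\le Cs$ over the good faces that meet it. There are $O(1/s)$ such faces, so $\sum|dw|\le C$.

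Consequently $w\ge\log(\ep/3\beta)-C>0$ on the whole circle and at all vertices of these faces. So only good faces meet the circle. On them $v+2\beta\le C\beta$, and hence $|dv|\le C\beta|dw|$.
\end{proof}

\subsection{Proof of Theorem \ref{decay}}

Take the circle of Lemma \ref{circle}. Let $\psi$ be $1$ at the vertices inside it and $0$ at those outside. Extend $\psi$ linearly over the faces meeting the circle, and by $1$ or $0$ elsewhere. Since $\psi=1$ near the origin, $\int\nabla\psi\cdot\nabla h=-2\pi\alpha$. Summing \eqref{face} over the $O(1/s)$ faces that meet the circle gives
\[
\sum_f\sum_{p\in f}\psi_p\delta_p=-2\pi\alpha+O(\beta).
\]

We can also compute the left side exactly. At a vertex $i$, the deviations of all angles from $\pi/3$ add up to $-\frac\pi3(\deg i-6)$. A face $f$ inside the circle is simply connected, as there are no finite components. So its deviations add up to
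\[
(|f|-2)\pi-|f|\frac\pi3=\frac{2\pi}3(|f|-3).
\]
The left side is the sum over the vertices inside the circle minus the sum over the faces inside it. It therefore equals $-\frac\pi3\kappa'$, where $\kappa'$ is the part of the excess inside the circle. Hence $\kappa'=6\alpha+O(\beta)$.

Before rescaling, the radii of our circles tend to infinity. So there is no unbounded face, and $\kappa'\to\kappa$. Letting $\beta\to0$ gives $\kappa=6\alpha$.

If $\alpha<1/6$, then $\kappa=0$, and the contact graph is the hexagonal triangulation of the plane. By Rodin and Sullivan \cite{RS}, the only circle packing with this graph is the regular one.

It remains to realize $\alpha=k/6$. Glue $6+k$ sectors of angle $\pi/3$ of the equilateral triangulation around one vertex. This triangulation has a circle packing whose carrier is the plane or the unit disc \cite{HS}. Its degrees are bounded, so by the ring lemma \cite{RS} neighbouring radii are comparable. Hence the piecewise linear map from the equilateral surface to the carrier is quasiconformal.

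The equilateral surface is conformally the plane, so the carrier is the plane and the packing is locally finite. In the conformal coordinate $\zeta$, distant triangles have diameter comparable to $|\zeta|^{-k/6}$. A quasiconformal map of the plane distorts ratios of distances by at most a fixed power. Thus $r_i\ge|x_i|^{-M}$ for some $M$ and all large $|x_i|$. So $\alpha$ is finite, and $\alpha=\kappa/6=k/6$. \qed

\end{document}
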